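\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumitem,hyperref}

\def\Mbar{\overline{\mathcal{M}}}
\def\M{\mathfrak{M}}
\def\Ss{\mathfrak{S}}
\def\Rt{\mathfrak{R}}
\def\CH{\mathrm{CH}}
\def\st{\mathrm{st}}
\def\ev{\mathrm{ev}}
\def\aut{\mathrm{Aut}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\GG{\mathbb{G}}
\def\I{\mathcal{I}}
\def\QSym{\mathrm{QSym}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Hilb}{Hilb}
\def\sv{\mathsf{v}}
\def\sq{\mathsf{q}}
\def\se{\mathsf{e}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}

\title{The multiplicative structure of Chow rings\\ of stacks of prestable curves}
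\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bae and Schmitt found additive generators and relations for the rational Chow groups of the stack $\M_{g,n}$ of prestable curves in genus $0$. We determine the ring structure, and we do so in arbitrary genus. For $(g,n)\neq(0,0),(1,0)$, the Chow ring of $\M_{g,n}$ is a free commutative algebra, in a relative sense, over the stack of curves without rational tails. A second freeness theorem, for rational bridges, expresses the answer through moduli spaces of weighted stable curves. In genus $0$ we deduce a presentation of Keel's type for every $n\geq3$ and show that the ring is Koszul.
\\~\\
\noindent 2020 Mathematics Subject Classification:\\
\noindent 14H10, 14C15 (Primary) 14C17, 16S37 (Secondary)
\end{abstract}

\tableofcontents

\section{Introduction}
\subsection*{The Chow ring of the moduli stack of prestable curves}
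The stack $\M_{g,n}$ parametrizes connected nodal curves of genus $g$ with $n$ distinct smooth marked points. It contains the space $\Mbar_{g,n}$ of stable curves as an open substack. We study its Chow ring $\CH^*(\M_{g,n})$ with rational coefficients.

For $\Mbar_{0,n}$ there are two classical descriptions of the Chow ring. Keel \cite{Keel} presented it as an algebra, and Kontsevich and Manin \cite{KM} presented it as a vector space. The main theorem of Bae and Schmitt \cite[Theorems 1.2 and 1.4]{BS2} extends the second description to prestable curves. It says that $\CH^*(\M_{0,n})$ is spanned by decorated strata classes, and that their linear relations come from the WDVV relation and one relation on $\M_{0,2}$. Any given product of such classes can be evaluated by excess intersection \cite{BS1}, but this does not identify minimal algebra generators or the relations among them.

Here we describe $\CH^*(\M_{g,n})$ as an algebra, with no restriction on the genus.

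\subsection*{The Chow ring in arbitrary genus}
A prestable curve can be unstable because of rational tails or because of rational bridges. We show that each contributes freely to the Chow ring, in the following sense.

\begin{definition}\label{Def:Sym}
Let $\mathcal X\to\mathcal B$ be a representable morphism whose fibre powers $\mathcal X^k$, $k\geq0$, are smooth stacks. For a positively graded vector space $V$ set
\[
\Sym_{\mathcal B}(\mathcal X;V)=\bigoplus_{k\geq0}\bigl(\CH^*(\mathcal X^k)\otimes V^{\otimes k}\bigr)_{\Sigma_k},
\]
where $\Sigma_k$ is the symmetric group. The product is
\[
(\alpha\otimes u)\cdot(\alpha'\otimes u')=(p^*\alpha\cdot p'^*\alpha')\otimes u\otimes u',
\]
with $p,p'$ the projections from $\mathcal X^{k+k'}$ to $\mathcal X^k,\mathcal X^{k'}$. If $\mathcal X/\mathcal B$ and $V$ are given with involutions, we replace $\Sigma_k$ by $(\mathbb Z/2)\wr\Sigma_k$.
\end{definition}
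For $\mathcal X=\mathcal B$ this is the polynomial ring $\CH^*(\mathcal B)\otimes\Sym V$. In general the product involves no excess terms.

\subsubsection*{Tails}
Assume $(g,n)\neq(0,0),(1,0)$. A \emph{tail} is an unmarked subcurve of genus $0$ cut off by a separating node, which we call a \emph{tail node}. Let $\Ss_{g,n}\subset\M_{g,n}$ be the open substack of curves without tails. This is the semistable locus, unless $(g,n)=(0,1)$, when it is the smooth locus. Let $X\to\Ss_{g,n}$ be the universal curve with its nodes and markings removed.

Gluing two curves to a three-pointed one gives a commutative product $\mu$ of degree $2$ on $\CH^*(\M_{0,1})$. Let $V$ be a graded complement to the image of $\mu$, graded by codimension plus one. We write $\Exp(\sum f_dt^d)=\prod(1-t^d)^{-f_d}$.

\begin{theorem}\label{Thm:tails}
For all $(g,n)\neq(0,0),(1,0)$ there is an isomorphism of graded algebras
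\[
\Phi\colon\Sym_{\Ss_{g,n}}(X;V)\xrightarrow{\ \sim\ }\CH^*(\M_{g,n}).
\]
The Hilbert series $\sv=t+2t^2+4t^3+10t^4+24t^5+64t^6+\cdots$ of $V$ is determined by
\begin{equation}\label{eqn:v}
\Exp(t\sv)=1+\frac{t^2}{1-t}\Exp(\sv).
\end{equation}
\end{theorem}

The class $\Phi(\alpha\otimes h)$ is obtained by attaching a tail decorated by $h$ at a point constrained by $\alpha$. When two such points collide, their decorations are multiplied by $\mu$. For this reason decorations from $V$ suffice. To prove injectivity we attach further tails, pull back, and isolate a leading term.

\subsubsection*{Bridges}
Now let $2g-2+n>0$. The fibre power $X^k$ parametrizes semistable curves with $k$ additional \emph{light} points, which may coincide with each other. It contains Hassett's space $\Mbar_{g,n|k}$ with $n$ weights $1$ and $k$ very small weights \cite{Hassett}. Let $\mathcal N\to\Mbar_{g,n|k}$ be the stack of curves with a chosen oriented node, with the involution that reverses the orientation.

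The algebra $\QSym$ of quasi-symmetric functions has a basis
\[
M_{(j_1,\dots,j_r)}=\sum_{i_1<\dots<i_r}z_{i_1}^{j_1}\cdots z_{i_r}^{j_r}
\]
indexed by compositions, and is a polynomial ring over $\QQ$ \cite{MR}. Write $\QSym=\QQ[M_{(1)}]\otimes\Sym P$, where $P$ is a graded subspace preserved by reversal of compositions.

\begin{theorem}\label{Thm:bridges}
For $2g-2+n>0$ and $k\geq0$ there is a $\Sigma_k$-equivariant isomorphism of graded algebras
\[
\QSym^{\otimes n}\otimes\Sym_{\Mbar_{g,n|k}}(\mathcal N;P)\xrightarrow{\ \sim\ }\CH^*(X^k).
\]
Pullback along $X^{k+1}\to X^k$ is given by the explicit formula \eqref{eqn:coproduct}.
\end{theorem}

The fibre powers of $\mathcal N$ are disjoint unions of products of Hassett spaces. So the two theorems together give the ring $\CH^*(\M_{g,n})$ in terms of Chow rings of smooth proper Deligne--Mumford stacks.

\subsection*{The Chow ring in genus zero}
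In genus $0$ the answer can be made completely explicit. For $n=1,2$ the ring is polynomial (Proposition \ref{Pro:twopoints}), so let $n\geq3$.

\subsubsection*{Generators}
A \emph{split} is a partition of the markings into two sets of size at least two. Two splits \emph{cross} if all four intersections of their parts are nonempty. A split $S$ defines a boundary divisor $D_S$, and we let $\I_S\subset\CH^*=\CH^*(\M_{0,n})$ be the ideal of classes supported on it. Choose any graded subspaces $W_S$ and $Y$ with
\[
\I_S=W_S\oplus\CH^{>0}\cdot\I_S,\qquad
\CH^{>0}=Y\oplus\Bigl((\CH^{>0})^2+\sum_S\I_S\Bigr).
\]
These generate the ring, and the degree one part of $W_S$ is $\QQ D_S$. Define series $\lambda$ and $\sq=t+t^2+4t^3+11t^4+35t^5+\cdots$ by
\[
\lambda=\Exp(\sq)=\frac1{1-t\Exp(\sv)}.
\]

\subsubsection*{Relations}
\begin{theorem}\label{Thm:Keel}
For $n\geq3$, the ring $\CH^*(\M_{0,n})$ is the quotient of the polynomial ring $\Sym\bigl(Y\oplus\bigoplus_SW_S\bigr)$ by the following relations:
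\begin{enumerate}[label=(\alph*)]
\item the WDVV relations $\sum_{ij|kl}D_S=\sum_{ik|jl}D_S$ for distinct markings $i,j,k,l$, where each sum runs over the splits separating the indicated pairs;
\item $W_S\cdot W_T=0$ whenever $S$ and $T$ cross.
\end{enumerate}
Every $W_S$ has Hilbert series $\sq+t\sv=t+2t^2+6t^3+15t^4+45t^5+\cdots$, and $Y$ has Hilbert series $(1+t)\sv+n\sq$.
\end{theorem}

Keel's presentation of $\CH^*(\Mbar_{0,n})$ is the same statement with $Y=0$ and $W_S=\QQ D_S$. In the proof we bound the number of generators from above and then compare Hilbert series.

\begin{corollary}\label{Cor:Koszul}
For $n\geq3$, the nilradical of $\CH^*(\M_{0,n})$ is generated by the $D_S$. If $Y$ and all $W_S$ are placed in weight one, then $\CH^*(\M_{0,n})$ is a Koszul algebra.
\end{corollary}

\subsection*{Relation to other work}
\subsubsection*{Open substacks in genus zero}
Fulghesu \cite{Fulghesu} studied the Chow ring of the locus in $\M_{0,0}$ with at most three nodes; see \cite[Section 2.5]{BS2} for a correction. Oesinghaus \cite{Oesinghaus} computed the Chow rings of $\Ss_{0,2}$ and $\Ss_{0,3}$. He discovered the role of $\QSym$ and showed that its coproduct comes from gluing. The case $(g,n,k)=(0,3,0)$ of Theorem \ref{Thm:bridges} is his. Our bridge classes are modelled on the interpretation of his basis in \cite[Example 4.3]{BS1}.

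Proposition \ref{Pro:basis} is a reformulation of the additive theorem of \cite{BS2}. We prove it again because we also need to detect classes on projective varieties. The proof uses the Euler class argument of Atiyah and Bott \cite{AB}, which appears in \cite{Fulghesu,Oesinghaus} as well.

\subsubsection*{Stable curves}
We use Yuzvinsky's basis of $\CH^*(\Mbar_{0,n})$ \cite{Yuz,FY}, and we count trees in the manner of Getzler \cite{Getzler}. Dotsenko \cite{Dotsenko} proved that $\CH^*(\Mbar_{0,n})$ is Koszul. Corollary \ref{Cor:Koszul} extends his theorem and depends on it. In a different direction, Newman \cite{Newman} has computed Chow rings of genus $0$ spaces in which markings may collide.

\subsection*{Outlook and open questions}
Two pairs $(g,n)$ are not treated. A curve in $\M_{0,0}$ has no distinguished part onto which its tails can be contracted. The stack $\M_{1,0}$ has non-affine stabilizers and is excluded in \cite{BS1,BS2} too.

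In positive genus our description takes Chow rings of spaces of stable curves as input. Some input of this kind is unavoidable, since $\CH^*(\Mbar_{g,n})$ is a quotient of $\CH^*(\M_{g,n})$. One may still hope to need fewer such spaces.

\medskip
\noindent\textbf{Question.} Over the locus of curves of compact type, is there a presentation like Theorem \ref{Thm:Keel} whose only further ingredient is the universal Jacobian?

\subsection*{Structure of the paper}
Section \ref{sec:rooted} constructs a basis for the Chow groups of rooted rational curves, studies the space $V$ and computes Hilbert series. Section \ref{sec:allgenus} proves Theorems \ref{Thm:tails} and \ref{Thm:bridges}. Section \ref{sec:genuszero} proves Theorem \ref{Thm:Keel} and Corollary \ref{Cor:Koszul}, and compares our formulas with the ranks computed in \cite{BS2}.

\subsection*{Notation}
\begin{center}
{\renewcommand{\arraystretch}{1.3}
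\begin{tabular}{|c|l|}
\hline
$\xi_\Gamma\colon\M_\Gamma\to\M_{g,n}$ & gluing map from $\M_\Gamma=\prod_v\M_{g(v),n(v)}$\\
$\ell_e$ & minus the sum of the two $\psi$-classes at an edge or node $e$\\
$\Rt_A$ & $\M_{0,\{0\}\sqcup A}$; the marking $0$ is called the root\\
$H_A$, $H$, $K$ & $\CH^*(\Rt_A)$, $H_\emptyset$, $H_{\{1\}}$\\
$\Hilb$ & Hilbert series, in the variable $t$\\
$[k]$ & $\{1,\dots,k\}$\\
\hline
\end{tabular}}
\end{center}

\section{Rooted rational curves}\label{sec:rooted}
\subsection{Conventions}
We work over an arbitrary field with the rational Chow groups of \cite{Kresch}, extended to stacks locally of finite type as in \cite{BS1}. All our stacks are stratified by quotient stacks and are exhausted by open substacks of finite type whose complements have growing codimension. Forgetful maps between stacks of prestable curves do not stabilize. Besides excision and the projection formula, we use the following facts.
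\begin{enumerate}[label=(F\arabic*)]
\item Pushforward along a finite surjective map is surjective \cite[Proposition B.19]{BS1}.
\item The fibre product of $\xi_\Gamma$ and $\xi_{\Gamma'}$ is the disjoint union of the $\M_\Delta$ over all \emph{generic structures}. These are graphs $\Delta$ with contractions to $\Gamma$ and $\Gamma'$ such that no edge is contracted by both. The excess class is the product of the $\ell_e$ over the edges contracted by neither. Forgetful pullback preserves $\psi$-classes and distributes the new legs over the vertices in all possible ways \cite[Sections 2.1 and 3.2]{BS1}.
\item The smooth locus $\M_{0,n}^{\rm sm}$ has Chow ring $\QQ[\psi_1]$ for $n=1,2$ and $\QQ$ for $n\geq3$. The K\"unneth map for its product with any of our stacks is an isomorphism. For $\M_{0,n}$ the K\"unneth map is surjective \cite[Lemma 2.1, Propositions 1.3 and 2.7]{BS2}.
\end{enumerate}

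The \emph{type} of a node of a curve in $\Rt_A$ is the set of markings it separates from the root. For $\emptyset\neq S\subset A$ let $D_S$ be the divisor of curves with a node of type $S$. By \cite[Lemmas 2.2 and 2.3]{BS2} and (F2), for $i\neq j$ in $A$ we have
\begin{equation}\label{eqn:psi}
\psi_0+\psi_i=\sum_{S\ni i}D_S,\qquad \psi_0=\sum_{S\ni i,j}D_S.
\end{equation}
For $|A|\geq2$, the stabilization map pulls each boundary divisor $D_S$ back to $D_S$. Hence $\st^*\psi_0=\psi_0-D_A$. The class of a stable stratum is a product of distinct divisors $D_S$, so it pulls back to the class of the same graph.

\subsection{A basis}
Call a graph of $\Rt_A$ \emph{reduced} if no edge joins two stable vertices. For such a graph consider the open substack
\[
Z_\Gamma=\prod_{v\text{ stable}}\Mbar_{0,n(v)}\times\prod_{v\text{ unstable}}\M^{\rm sm}_{0,n(v)}\subset\M_\Gamma.
\]
By (F3) and \cite{Keel}, its Chow ring is the tensor product of the Chow rings of the factors. An unstable factor contributes $\QQ[\psi_v]$, where $\psi_v$ sits on the half-edge pointing to the root. We extend classes from $Z_\Gamma$ to $\M_\Gamma$ by $\st^*$ at stable vertices and by powers of $\psi_v$ at unstable ones.

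\begin{proposition}\label{Pro:basis}
Extension followed by pushforward is an isomorphism
\[
\bigoplus_{\Gamma\text{ reduced}}\CH^*(Z_\Gamma)_{\aut(\Gamma)}\to H_A.
\]
A class in $H_A$ is zero if its pullback to every $Z_\Gamma$ is zero.
\end{proposition}
\begin{proof}
For any graph put $\delta(\Gamma)=\sum_v\max(0,3-n(v))$. Contracting an edge between stable vertices preserves $\delta$. Contracting any other edge lowers it. So $U_m=\{\delta\leq m\}$ is open, and $\xi_\Gamma^{-1}(U_m)=Z_\Gamma$ for $\Gamma$ reduced with $\delta(\Gamma)=m$. These $Z_\Gamma$ cover $U_m\setminus U_{m-1}$. A graph with $p$ edges has $\delta\leq2p+2$, so the complement of $U_m$ has large codimension for large $m$. Surjectivity follows from excision and (F1).

Take a nonzero element $(\beta_\Gamma)$ of the direct sum, and choose $\Gamma$ with $\beta_\Gamma\neq0$ and $\delta(\Gamma)$ minimal. By (F2), the image of this element pulls back on $Z_\Gamma$ to
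\[
\prod_{e}\ell_e\cdot\sum_{\sigma\in\aut(\Gamma)}\sigma^*\beta_\Gamma.
\]
Every edge has an unstable end. So, modulo classes of positive degree on the stable factors, each $\ell_e$ is a nonzero linear form in the $\psi_v$. Thus $\ell_e$ is not a zero divisor, and the displayed class is nonzero. This proves both remaining claims.
\end{proof}

\begin{corollary}\label{Cor:Kunneth}
For any of our smooth stacks $\mathcal Y$, the map $\CH^*(\mathcal Y)\otimes H_A\to\CH^*(\mathcal Y\times\Rt_A)$ is an isomorphism.
\end{corollary}
\begin{proof}
It is surjective by (F3). Map a large projective space to each unstable factor of $Z_\Gamma$, so that $\psi_v$ becomes the hyperplane class. This gives maps $\phi\colon Z\to\Rt_A$ from products of projective spaces and spaces $\Mbar_{0,m}$. The intersection pairing on $Z$ is perfect. By Proposition \ref{Pro:basis}, the functionals $h\mapsto\int_Z\beta\cdot\phi^*h$ therefore span the dual of each graded piece of $H_A$. Each functional extends to a map $\CH^*(\mathcal Y\times\Rt_A)\to\CH^*(\mathcal Y)$: pull back to $\mathcal Y\times Z$, multiply by $\beta$ and push forward. This gives injectivity.
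\end{proof}

We now recall the basis of $\CH^*(\Mbar_{0,\{0\}\sqcup B})$ from \cite{Yuz} and \cite[Corollary 1]{FY}. Let $\mathcal F$ be a family of proper subsets of $B$ of size at least two, pairwise nested or disjoint. The \emph{children} of $I\in\mathcal F\cup\{B\}$ are the maximal proper subsets of $I$ that are singletons or lie in $\mathcal F$. Let $c_I$ be their number. The basis consists of the monomials
\begin{equation}\label{eqn:FY}
\psi_0^a\prod_{I\in\mathcal F}D_I^{m_I},\qquad 0\leq a\leq c_B-2,\quad 1\leq m_I\leq c_I-2.
\end{equation}
Permutations of $B$ permute these monomials. So $H_A$ has a basis indexed by isomorphism classes of reduced graphs with a monomial \eqref{eqn:FY} at each stable vertex and a power of $\psi_v$ at each unstable vertex. Call a basis element \emph{full} if its root vertex is stable and has $a=c_B-2$. Let $V_A\subset H_A$ be the span of the other basis elements.

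\subsection{The space \texorpdfstring{$V$}{V}}
For $h,h'\in H$ define $\tau(h)$ and $\mu(h,h')$ in $H$ as the pushforwards of $1\times h$ and $1\times h\times h'$ under the gluing maps from $\M_{0,2}\times\Rt_\emptyset$ and $\M_{0,3}\times\Rt_\emptyset^2$. In both cases the root lies on the first factor. Put
\[
\theta(h)=\tau(h)-\psi_0h.
\]
This operator will control the leading terms in the proof of Theorem \ref{Thm:tails}.

\begin{lemma}\label{Lem:theta}
\begin{enumerate}[label=(\alph*)]
\item A full element of $H_A$ is a combination of decorated graphs whose root vertex is trivalent and undecorated.
\item In $H$, the span of the full elements, the image of $\mu$ and the kernel of $\theta$ coincide. In particular $\theta$ is injective on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The product $\prod D_I^{m_I}$ in \eqref{eqn:FY} is pushed forward from a stratum whose root factor is $\Mbar_{0,c_B+1}$. On that factor $\psi_0^{c_B-2}$ is the class of a point, and hence of a trivalent tree.

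(b) By (a), the full elements lie in the image of $\mu$. By \eqref{eqn:psi} on $\M_{0,3}$, we have $\theta\circ\mu=0$. It remains to show that $\theta$ is injective on $V_\emptyset$.

Write a basis element with stable root vertex as $[\beta;u]$, where $\beta$ is the monomial at that vertex and $u$ is the remaining data. Multiplying $\st^*\beta$ by $D_B$ inserts a bivalent vertex at the root, so it turns $[\beta;u]$ into $\tau[\beta;u]$. Since $\psi_0=\st^*\psi_0+D_B$, we get
\[
\theta[\beta;u]=-[\psi_0\beta;u].
\]
Thus $-\theta$ sends the non-full basis elements with stable root vertex to distinct basis elements with stable root vertex.

If $h$ is a basis element with unstable root vertex, then so are $\tau(h)$ and $\psi_0h$. The exponent of $\psi_0$ is zero in the first and positive in the second, and $\tau$ is injective on basis elements. So $\theta$ preserves the span of these $h$ and is injective on it.
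\end{proof}

\subsection{Hilbert series}
We use generating series that are exponential in a variable $s$ recording markings. If $f(t,s)$ counts some objects, then multisets of them are counted by
\[
\Exp(f)=\Exp(f|_{s=0})\exp(f-f|_{s=0}).
\]
Let $\Sym^c(f)$ count the multisets of size $c$, so that $\Exp(tf)=\sum_ct^c\Sym^c(f)$. Put
\[
\se=\Exp(\sv),\qquad \se'=\Exp(t\sv),\qquad p_m=\prod_{j=2}^{m-2}(1-jt).
\]

\begin{proposition}\label{Pro:series}
Equation \eqref{eqn:v} holds, and $(1-t)\se'\lambda=\lambda-t$. Moreover
\[
\Hilb H=\frac{\se}{1-t},\qquad \Hilb K=\frac{\se\lambda}{1-t},\qquad 1+t\Hilb V_{\{1\}}=\lambda.
\]
For $n\geq3$, summing over the stable graphs of $\Mbar_{0,n}$, we have
\begin{equation}\label{eqn:Hilb}
\Hilb\CH^*(\M_{0,n})=\se\,\se'\lambda^n\sum_\Gamma(\lambda-1)^{|E(\Gamma)|}\prod_vp_{n(v)}.
\end{equation}
\end{proposition}
\begin{proof}
Let $\mathbf a=\sum_m\Hilb(H_{[m]})s^m/m!$. A \emph{branch} is either a single leg, of degree $0$, or a basis element of some $H_A$ with its degree raised by one. Branches are counted by $\mathbf b=s+t\mathbf a$. Let $\mathbf v$ count the non-full branches, legs included. Then $\mathbf v|_{s=0}=\sv$ by Lemma \ref{Lem:theta}.

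Call legs and branches with unstable root vertex \emph{simple}. An unstable root vertex carries a power of $\psi_0$ and at most one branch. So simple branches are counted by $s+\frac t{1-t}(1+\mathbf b)$.

Any other branch consists of a monomial \eqref{eqn:FY} and a simple branch for each element of $B$. Consider a child of $B$. A singleton determines a simple branch. A set $I\in\mathcal F$ determines a non-full branch with stable root vertex: keep the data inside $I$ and replace $D_I^{m_I}$ by $\psi_0^{m_I-1}$. This construction is reversible and preserves degrees. Hence a branch with stable root vertex amounts to a multiset of $c\geq2$ non-full branches and an exponent $0\leq a\leq c-2$, which adds $a+1$ to the degree. We obtain
\begin{align*}
\mathbf b-\mathbf v&=\sum_{c\geq2}t^{c-1}\Sym^c(\mathbf v),\\
\mathbf b&=s+\frac{t(1+\mathbf b)}{1-t}+\sum_{c\geq2}\frac{t-t^c}{1-t}\Sym^c(\mathbf v).
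\end{align*}
The first equation says $\Exp(t\mathbf v)=1+t\mathbf b$. Substituting it in the second gives
\begin{equation}\label{eqn:functional}
\Exp(t\mathbf v)=1+ts+t^2\mathbf a,\qquad \Exp(\mathbf v)=(1-t)\mathbf a.
\end{equation}
At $s=0$ this is \eqref{eqn:v}. That equation determines $\sv$ recursively, and it implies $(1-t)\se'\lambda=\lambda-t$.

Define $f$ by $1+tf=\exp(t(\mathbf v-\sv))$, and let $G(f)=\sum_{c\geq2}p_{c+1}f^c/c!$. The binomial series gives $\exp(\mathbf v-\sv)=1+f+(1-t)G(f)$. Then \eqref{eqn:functional} becomes
\[
f=\lambda s+(\lambda-1)G(f),\qquad
\mathbf a=\frac{\se}{1-t}(1+\lambda s)+\se\,\se'\lambda\,G(f).
\]
By the first equation, $\mathbf v=\sv+\lambda s+O(s^2)$. It also shows that $G(f)$ counts stable rooted trees with weight $\lambda$ for each leg other than the root, $\lambda-1$ for each edge and $p_{n(v)}$ for each vertex. The second equation now gives the remaining formulas.
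\end{proof}

\section{The Chow ring in arbitrary genus}\label{sec:allgenus}
Throughout this section $(g,n)\neq(0,0),(1,0)$.

\subsection{Contraction morphisms}
Any two tails of a curve are nested or disjoint. Contracting them gives a morphism $\rho\colon\M_{g,n}\to\Ss_{g,n}$. In a curve of $X^k$, call a rational component with two special points and no light point a \emph{bridge}. Contracting the bridges gives a morphism $\st\colon X^k\to\Mbar_{g,n|k}$ whenever the target is nonempty.

Both morphisms are constructed in families as follows. \'Etale locally near a point of the base, choose three auxiliary sections through each component that is to be kept. Stabilize with respect to these sections and the $n$ markings, and then forget the auxiliary sections. A component of a nearby fibre is to be kept exactly when its specialization contains a kept component. So the right components are contracted in all nearby fibres. A contraction is determined up to unique isomorphism by the components it contracts, so the local constructions glue.

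Tails are contracted to smooth unmarked points. Forgetting $k$ extra markings, applying $\rho$ and recording the images of these markings therefore defines
\[
\ev\colon\M_{g,n+k}\to X^k.
\]
Index the extra markings by $[k]$. For $\emptyset\neq I\subset[k]$ let $D_I\subset\M_{g,n+k}$ be the divisor where a node cuts off a genus $0$ curve with exactly the markings $I$. On $X^k$ let $\Delta_{ij}$ be the diagonals and $\omega_i$ the cotangent classes at the light points.

\begin{lemma}\label{Lem:ev}
The map $\ev^*$ is injective, and for $i\neq j$ in $[k]$ we have
\[
\ev^*\Delta_{ij}=\sum_{I\ni i,j}D_I,\qquad \psi_i=\ev^*\omega_i+\sum_{I\ni i}D_I.
\]
\end{lemma}
\begin{proof}
The relative Fulton--MacPherson space \cite{FM} of $X/\Ss_{g,n}$ is an iterated blowup of $X^k$ along smooth centres. Its universal family makes the blowdown map factor through $\ev$. So $\ev^*$ is injective.

The images of the markings $i,j$ agree exactly on the divisors in the first sum. The derivative of the contraction at the marking $i$ vanishes exactly on those in the second. At the generic point of $D_I$ the contraction has the local form $z=\epsilon u$, where $u$ is a coordinate on the tail and $\epsilon$ is the smoothing parameter. Hence all multiplicities are one.
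\end{proof}

\subsection{Rational tails}
The gluing map $N=\M_{g,n+1}\times\Rt_\emptyset\to\M_{g,n}$ parametrizes curves with a chosen tail node. Its fibre power $\nu\colon N^k\to\M_{g,n}$ parametrizes curves with $k$ chosen tail nodes, not necessarily distinct. By (F2) it is a disjoint union of gluing maps.

Let $\ev\colon N^k\to X^k$ record the images of the chosen nodes, and let $t_i\colon N^k\to\Rt_\emptyset$ record the $i$-th tail. On a given component, let $m_q$ be the number of times the node $q$ is chosen. For $\alpha\in\CH^*(X^k)$ and $h_i\in H$ define
\[
\Phi(\alpha\otimes h_1\otimes\dots\otimes h_k)=\nu_*\Bigl(\ev^*\alpha\cdot\prod_{i=1}^kt_i^*h_i\cdot\prod_{q\text{ chosen}}\ell_q^{m_q-1}\Bigr).
\]
For $k=0$ this is $\rho^*\alpha$. The formula is $\Sigma_k$-invariant.

The fibre product of $N^k$ and $N^{k'}$ is $N^{k+k'}$. By (F2), its excess class has one factor $\ell_q$ for each node chosen on both sides. This is exactly the discrepancy between the exponents in the formula, so $\Phi$ is multiplicative. Restricting to $h_i\in V$ gives the homomorphism of Theorem \ref{Thm:tails}.

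Let $\xi_k\colon\M_{g,n+k}\times\Rt_\emptyset^k\to\M_{g,n}$ be the map attaching $k$ disjoint tails.

\begin{proposition}\label{Pro:surjective}
The map $\Phi\colon\Sym_{\Ss_{g,n}}(X;V)\to\CH^*(\M_{g,n})$ is surjective.
\end{proposition}
\begin{proof}
For $\alpha\in\CH^d(X^k)$ and $h_i\in H$ define the \emph{symbol of level $(d,k)$}
\[
\langle\alpha;h_1,\dots,h_k\rangle=\xi_{k*}(\ev^*\alpha\times h_1\times\dots\times h_k).
\]
Call $(d',k')$ \emph{deeper} than $(d,k)$ if $d'>d$, or if $d'=d$ and $k'<k$. Only finitely many levels occur in each codimension.

\emph{Step 1: symbols span.} The locus with at least $p$ tail nodes is closed, of codimension $p$. Its open part with exactly $p$ tail nodes has a finite cover, by gluing maps, by stacks of the form
\[
\Bigl(X^k\setminus\bigcup\Delta_{ij}\Bigr)\times\prod_v\M^{\rm sm}_{0,n(v)}.
\]
By (F3), the Chow groups of these stacks are spanned by restrictions of exterior products $\ev^*\alpha\times\prod_v\beta_v$ on $\M_{g,n+k}\times\prod_v\M_{0,n(v)}$. Such products push forward to symbols. Now apply (F1) and excision.

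\emph{Step 2: $\psi$-classes.} Suppose that, in a symbol, we multiply $\ev^*\alpha$ by a monomial in the $\psi_i$, $i\in[k]$. We claim that the result is a combination of symbols of the same or deeper level. Replace one factor $\psi_i$ using Lemma \ref{Lem:ev}. The term $\ev^*\omega_i$ raises $d$. The term $D_I$ merges the tails indexed by $I$ into one tail and restricts $\alpha$ to a diagonal. It also moves the remaining $\psi_j$, $j\in I$, onto the new tail. The claim follows by induction on the degree of the monomial.

\emph{Step 3: comparison with $\Phi$.} The component of $N^k$ where the $k$ tails are disjoint contributes $\langle\alpha;h_1,\dots,h_k\rangle$ to $\Phi(\alpha\otimes h_1\otimes\dots\otimes h_k)$. On any other component there are only $j<k$ maximal chosen tails. Its contribution is a sum of symbols of level $(d,j)$, modified by $\psi$-classes as in Step 2. So the symbol and the value of $\Phi$ agree modulo deeper symbols.

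\emph{Step 4: the image of $\mu$.} Let $p\colon X^{k+1}\to X^k$ forget the first point. The symbol
\[
\langle\Delta_{12}\cdot p^*\alpha;h,h',h_2,\dots,h_k\rangle
\]
has level $(d+1,k+1)$. Expand $\ev^*\Delta_{12}$ by Lemma \ref{Lem:ev}. The term $I=\{1,2\}$ gives $\langle\alpha;\mu(h,h'),h_2,\dots,h_k\rangle$, and the others have level $(d,j)$ with $j<k$. Hence a symbol with an entry in the image of $\mu$ is a combination of deeper symbols.

By Steps 3 and 4, every symbol lies in the image of $\Sym_{\Ss_{g,n}}(X;V)$ modulo deeper symbols. Induction on the level and Step 1 finish the proof.
\end{proof}

By Corollary \ref{Cor:Kunneth}, the pullback $\xi_k^*$ takes values in $\CH^*(\M_{g,n+k})\otimes H^{\otimes k}$. A map $f\colon[j]\to[k]$ induces a map $X^k\to X^j$, which we also call $f$.

\begin{lemma}\label{Lem:leading}
Let $\alpha\in\CH^d(X^j)$. Modulo $\CH^{>d}(\M_{g,n+k})\otimes H^{\otimes k}$ we have
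\[
\xi_k^*\Phi(\alpha\otimes h_1\otimes\dots\otimes h_j)\equiv
\sum_{f\colon[j]\to[k]}\ev^*f^*\alpha\otimes\bigotimes_{i=1}^k\ \prod_{a\in f^{-1}(i)}\theta(h_a).
\]
\end{lemma}
\begin{proof}
We apply (F2). A point of the fibre product of $\xi_k$ and $N^j$ is a glued curve with $j$ chosen tail nodes. Each chosen node lies on the curve from $\M_{g,n+k}$, or is one of the $k$ gluing nodes, or lies on one of the $k$ attached curves.

The map from this fibre product to $X^j$ does not depend on the attached curves. So $\alpha$ contributes degree $d$ to the first tensor factor. If a chosen node is of the first kind, the pushforward raises this degree further, and we may discard the component.

On the remaining components, let $f(a)$ be the index of the attached curve to which the $a$-th node belongs. Then $\alpha$ contributes $\ev^*f^*\alpha$. Each $a$ whose node is a gluing node $q$ contributes $\ell_qh_a$, once the excess class is included. Modulo the first factor this is $-\psi_0h_a$. The indices $a$ whose nodes lie on the $i$-th attached curve contribute, in total, the value of $\Phi$ for $\M_{0,1}$ on $1\otimes\bigotimes h_a$. By multiplicativity this is $\prod\tau(h_a)$. Summing over the two possibilities for each $a$ gives the formula.
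\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:tails}]
By Propositions \ref{Pro:series} and \ref{Pro:surjective}, only injectivity is left. Take a nonzero element $z=\sum z_{d,j}$ with $z_{d,j}\in(\CH^d(X^j)\otimes V^{\otimes j})_{\Sigma_j}$. Choose $d$ minimal, and then $k$ maximal, such that $z_{d,k}\neq0$.

Project $\xi_k^*\Phi(z)$ to $\CH^d(\M_{g,n+k})\otimes(H^{>0})^{\otimes k}$. In Lemma \ref{Lem:leading} only surjective maps $f$ survive. By the choice of $d$ and $k$, only $z_{d,k}$ contributes, and the result is
\[
(\ev^*\otimes\theta^{\otimes k})\Bigl(\sum_{\sigma\in\Sigma_k}\sigma z_{d,k}\Bigr).
\]
This is nonzero by Lemmas \ref{Lem:theta} and \ref{Lem:ev}.
\end{proof}

\subsection{Rational bridges}
Let $2g-2+n>0$, and write $\Ss_{g,n|k}=X^k$. This stack is smooth over $\M_{g,n}$, so (F2) applies to it. Graphs now also record the vertex on which each light point lies. The word \emph{leg} refers only to the $n$ ordinary markings.

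Let $\Gamma$ be a stable graph of $\Mbar_{g,n|k}$, and let $\Mbar_\Gamma$ be the corresponding product of Hassett spaces. Orient its edges, and orient its legs outwards. Choose a composition $J_e$ for each edge or leg $e$, nonempty if $e$ is an edge. Insert bridges so that $e$ gives rise to a chain with one edge $(e,r)$ for each part $J_{e,r}$ of $J_e$. Call the resulting graph $\Gamma_J$.

The product $\Ss_{\Gamma_J}=\prod_v\Ss_{g(v),n(v)|k(v)}$ has a gluing map $\xi$ to $X^k$. It also has a map $\st$ to $\Mbar_\Gamma$, which ignores the new factors and stabilizes the others. For $\alpha\in\CH^*(\Mbar_\Gamma)$ put
\[
[\Gamma,\alpha,(M_{J_e})_e]=\xi_*\Bigl(\st^*\alpha\cdot\prod_{e,r}\ell_{e,r}^{J_{e,r}-1}\Bigr).
\]
By linearity this defines $[\Gamma,\alpha,f]$ for $f_e\in\QSym^{>0}$ on edges and $f_e\in\QSym$ on legs. Reversing an edge corresponds to reversing its composition.

\begin{lemma}\label{Lem:calculus}
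The classes $[\Gamma,\alpha,f]$ span $\CH^*(X^k)$ and satisfy the following rules.
\begin{enumerate}[label=(\alph*)]
\item We have $[\Gamma,\alpha,f]\cdot[\Gamma',\alpha',f']=\sum_\Delta[\Delta,\alpha|_\Delta\cdot\alpha'|_\Delta,(f_ef'_e)_e]$. The sum runs over stable generic structures, and a missing $f_e$ or $f_e'$ is read as $1$.
\item For an edge $e$, multiplying $f_e$ by $M_{(1)}$ has the same effect as multiplying $\alpha$ by $\ell_e$.
\item If $f_e=M_{(1)}$ for an edge $e$, then $[\Gamma,\alpha,f]=[\Gamma/e,\xi_*\alpha,(f_{e'})_{e'\neq e}]$, where $\xi\colon\Mbar_\Gamma\to\Mbar_{\Gamma/e}$ is the gluing map.
\end{enumerate}
\end{lemma}
\begin{proof}
Each stratum of $X^k$ has a finite cover by the product of an open substack of some $\Mbar_\Gamma$ with one copy of $B\GG_m$ for each bridge. There the $\psi$-classes of the bridges are linear combinations of the $\ell_{e,r}$ and of classes from $\Mbar_\Gamma$. So spanning follows from (F1), (F3) and excision.

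(a) Inside $X^k$, a bridge can only degenerate to a chain of bridges. A generic structure for $\Gamma_J$ and $\Gamma'_{J'}$ therefore consists of two pieces of data. The first is a stable generic structure $\Delta$. The second is, for each edge or leg of $\Delta$, an order-preserving interleaving of the two chains in which edges may be identified. By (F2), identifying edges with parts $j,j'$ gives the factor $\ell^{j-1}\ell^{j'-1}\ell=\ell^{j+j'-1}$. This is the rule for multiplying the functions $M_J$.

(b) At a half-edge of $\Gamma$ we have $\psi=\st^*\psi+D$, where $D$ is the divisor on which that half-edge lies on a bridge. This follows from the local computation in Lemma \ref{Lem:ev}. On a factor $\Ss_{0,2}$, the two $\psi$-classes add up to the boundary divisor by \eqref{eqn:psi}. Hence $\st^*\ell_e$ is $\sum_r\ell_{e,r}$ plus the divisors that insert one more edge at each possible place in the chain. Correspondingly, $M_{(1)}M_J$ is the sum over all ways of raising one part of $J$ by one or inserting a part equal to $1$.

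(c) The flat map $\st$ pulls back the smoothing parameter of a node to the product $\epsilon_1\cdots\epsilon_r$ of the smoothing parameters in the chain above it. So the fibre product of $\Ss_{(\Gamma/e)_J}$ and $\Mbar_\Gamma$ over $\Mbar_{\Gamma/e}$ is locally the reduced divisor $\epsilon_1\cdots\epsilon_r=0$. Its normalization is $\Ss_{\Gamma_J}$. Flat base change and the projection formula give $\st^*\xi_*\alpha=\xi_*\st^*\alpha$, as required.
\end{proof}

Under $p\colon X^{k+1}\to X^k$, the new light point lands either on a vertex of $\Gamma$ or on an inserted bridge. Therefore
\begin{equation}\label{eqn:coproduct}
p^*[\Gamma,\alpha,f]=\sum_{v}[\Gamma_v,\pi_v^*\alpha,f]+\sum_{e\text{ edge or leg}}[\Gamma_e,\alpha,\nabla_ef].
\end{equation}
Here $\Gamma_v$ has the new point at $v$, and $\pi_v$ is the forgetful map of Hassett spaces. The graph $\Gamma_e$ has the new point on a new vertex subdividing $e$, so that $\Mbar_{\Gamma_e}=\Mbar_\Gamma$. The operator $\nabla_e$ applies the coproduct $M_J\mapsto\sum_{J=J'J''}M_{J'}\otimes M_{J''}$ to $f_e$ and drops the terms that put the empty composition on an edge.

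\begin{proof}[Proof of Theorem \ref{Thm:bridges}]
A component of $\mathcal N^j$ is a stack $\Mbar_\Gamma$, where $\Gamma$ comes with a list of $j$ oriented edges in which every edge occurs. So the source of the desired isomorphism is
\[
\QSym^{\otimes n}\otimes\bigoplus_\Gamma\Bigl(\CH^*(\Mbar_\Gamma)\otimes\bigotimes_{e\in E(\Gamma)}\Sym^{>0}P\Bigr)_{\aut(\Gamma)}.
\]
Its product is given by the formula in Lemma \ref{Lem:calculus}(a). Thus $\alpha\otimes f\mapsto[\Gamma,\alpha,f]$ is an equivariant algebra homomorphism. It is surjective, because rules (b) and (c) remove all factors $M_{(1)}$ from the edges.

For injectivity we first claim that evaluation
\begin{equation}\label{eqn:evaluation}
\Sym P\to\QQ[z_0,\dots,z_r]/(z_0+\dots+z_r)
\end{equation}
is injective in degrees at most $r$. Suppose $f(z_0,\dots,z_r)=(\sum z_i)\,g$. Setting any one variable of $f$ to zero gives the same polynomial in the remaining ordered variables. The same then holds for $g$, so $g$ is quasi-symmetric. In these degrees, evaluation identifies $\QSym$ with the quasi-symmetric polynomials. Hence $f\in M_{(1)}\QSym\cap\Sym P=0$.

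Now take a nonzero homogeneous element $z$ of the source. Let $d$ be the least degree of a class $\alpha$ occurring in it, and choose $\Gamma$ whose component $z_{d,\Gamma}$ is nonzero. Insert $r\geq\deg z$ smooth bridges into every edge and leg of $\Gamma$. This gives a map
\[
\Mbar_\Gamma\times(B\GG_m)^{r(|E(\Gamma)|+n)}\to X^k.
\]
The Chow ring of its source is a polynomial ring over $\CH^*(\Mbar_\Gamma)$. Modulo $\CH^{>0}(\Mbar_\Gamma)$, the $r$ classes $\ell$ along a leg are independent variables. The $r+1$ classes $\ell$ along an edge satisfy only the relation that their sum is zero.

Pull back the image of $z$ using (F2), and work modulo $\CH^{>d}(\Mbar_\Gamma)$. Components on which $\Mbar_\Gamma$ degenerates do not contribute. A class $[\Gamma',\alpha,f]$ with $\deg\alpha=d$ thus gives
\[
\sum_{\Gamma\to\Gamma'}\alpha|_\Gamma\cdot\prod_{e}f_e(\text{the classes $\ell$ along $e$}),
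\]
where the sum is over contractions and $e$ runs over the edges and legs of $\Gamma'$. Keep only the part of positive degree in the variables of every edge of $\Gamma$. Then only isomorphisms $\Gamma\to\Gamma'$ survive. What remains is the evaluation of $\sum_{\sigma\in\aut(\Gamma)}\sigma z_{d,\Gamma}$. It is nonzero by the injectivity of \eqref{eqn:evaluation} for edges, and of $\QSym\to\QQ[z_1,\dots,z_r]$ in degrees at most $r$ for legs.
\end{proof}

\section{The Chow ring in genus \texorpdfstring{$0$}{0}}\label{sec:genuszero}
We return to the rings $H_A$. For $B\subset A$ we regard classes in $H_B$ as classes in $H_A$ by forgetful pullback.

\subsection{One and two markings}
Gluing a smooth two-pointed curve at a marking $i$, possibly the root, defines a map $\Rt_A\times B\GG_m\to\Rt_A$. Let $\sigma_i\colon H_A\to H_A[z]$ be the pullback, where $z=\sigma_i(\psi_i)$.

\begin{lemma}\label{Lem:homotopy}
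Substituting $z=\psi_i$ in $\sigma_i$ gives the identity. In particular, $\sigma_i|_{z=0}$ is the identity modulo $\psi_i$.
\end{lemma}
\begin{proof}
Over $\Rt_A\times\mathbb A^1$, blow up the universal curve along the $i$-th section over $0$. This gives a map $\Rt_A\times\mathbb A^1\to\Rt_A$. Over $1$ it is the identity. Over $0$ it is the gluing map composed with a section of $\Rt_A\times B\GG_m\to\Rt_A$. By homotopy invariance, $\sigma_i|_{z=c}$ is the identity for some class $c$. Evaluating at $\psi_i$ shows $c=\psi_i$.
\end{proof}

\begin{proposition}\label{Pro:twopoints}
We have $H=\QQ[\psi_0]\otimes\Sym\tau(V)$. The ring $L=K/H^{>0}K$ is polynomial, its generators are counted by $\sq$, and $K\cong H\otimes L$.
\end{proposition}
\begin{proof}
For $(g,n)=(0,1)$, each $X^k$ is an affine bundle over $\M_{0,1}^{\rm sm}$ and has Chow ring $\QQ[\psi_0]$. So the first claim is a case of Theorem \ref{Thm:tails}.

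By Corollary \ref{Cor:Kunneth}, the gluing map $\M_{0,2}\times\M_{0,2}\to\M_{0,2}$ induces a coproduct on $\overline K=K/(\psi_0,\psi_1)$. It is counital by Lemma \ref{Lem:homotopy}. A connected graded commutative Hopf algebra over $\QQ$ is a polynomial ring \cite[Section 7]{MM}, so $\overline K$ is polynomial.

By Lemma \ref{Lem:homotopy}, $\partial_i=(d\sigma_i/dz)|_{z=\psi_i}$ is a derivation of $K$. It lowers degrees, and $\partial_i\psi_j=\delta_{ij}$. A $\QQ$-algebra with a locally nilpotent derivation $\partial$ and an element $\psi$ with $\partial\psi=1$ is the polynomial ring in $\psi$ over $\ker\partial$. Apply this to $\partial_0$ on $K$ and then to $\partial_1$ on $K/(\psi_0)$. We find that $K\cong\overline K[\psi_0,\psi_1]$ is polynomial.

Attaching a three-pointed line, which carries the markings $0$ and $1$, defines a map $\Rt_\emptyset\to\Rt_{\{1\}}$. The composite $H\to K\to H$ is $\sigma_0|_{z=0}$. It kills $\psi_0$ and is the identity modulo $\psi_0$. Suppose $c\psi_0+\tau(h)$ is decomposable in $K$, with $h\in V$. Then $\tau(h)$ is decomposable in $H/(\psi_0)$, so $h=0$, and then $c=0$. Thus the polynomial generators of $H$ extend to polynomial generators of $K$. Finally, $\Hilb L=\lambda$ by Proposition \ref{Pro:series}.
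\end{proof}

\subsection{Generators}
For any nonempty $S\subset A$, put $A/S=(A\setminus S)\sqcup\{\star\}$ and consider the gluing map
\[
\xi_S\colon\Rt_{A/S}\times\Rt_S\to\Rt_A.
\]
Let $\I_S$ be the image of $\xi_{S*}$, and write $x_S(\gamma)=\xi_{S*}(1\times\gamma)$ for $\gamma\in H_S$. Splits correspond to the subsets with $2\leq|S|<|A|$. For these, (F1) shows that $\I_S$ is the ideal from the introduction.

\begin{lemma}\label{Lem:ideals}
\begin{enumerate}[label=(\alph*)]
\item We have $H_A=H+\sum_S\I_S$, and $H_A=H_{\{i\}}+\sum_{S\neq A}\I_S$ for $i\in A$.
\item The ideal $\I_S$ is generated by $x_S(H_S)$.
\item For $T\subsetneq S$, the map $x_S$ sends the ideal $\I_T\subset H_S$ into $H_A^{>0}\I_S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Proposition \ref{Pro:basis}, $H_A$ is spanned by graphs decorated with $\psi$-classes at half-edges pointing to the root. Suppose such a graph has no edge of nonempty type. Then all legs lie at the root vertex. Delete the legs in $A$ and pull back. By (F2) we recover the original class plus terms in $\sum\I_S$.

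Similarly, if all edges have type $\emptyset$ or $A$, then the legs in $A$ lie at one vertex. Delete all of them except $i$ and pull back. The additional terms lie in $\sum_{S\neq A}\I_S$.

(b) Let $r\colon H_A\to H_{A/S}$ be $\xi_S^*$ followed by projection to degree zero in $H_S$. Precompose $r$ with pullback along the map that forgets all but one marking of $S$. The result is $\sigma_\star|_{z=0}$. So $r$ is surjective modulo $\psi_\star$ by Lemma \ref{Lem:homotopy}. By (F2) we also have $r(D_S)=D_{\{\star\}}-\psi_\star$. Induction on the degree now shows that $r$ is surjective modulo $\I_{\{\star\}}$.

We show by induction on $\deg\beta$ that $\xi_{S*}(\beta\times\gamma)$ lies in the ideal generated by $x_S(H_S)$. If $\beta=r(h)$, this class differs from $h\,x_S(\gamma)$ by terms whose first factor has smaller degree. If $\beta=\xi_{\{\star\}*}(\beta_1\times\beta_2)$, then gluing in the other order rewrites it with first factor $\beta_1$.

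(c) By (b), $\I_T$ is spanned by classes $h\,x_T(\gamma)$ with $h\in H_S$. By (F2) we have $\xi_S^*x_T(\gamma)=1\times x_T(\gamma)$. Hence $x_S(h\,x_T(\gamma))=x_S(h)\,x_T(\gamma)$.
\end{proof}

For $\gamma,\gamma'\in H_S$, use the map $x_S\colon H_S\to H_S$ to define
\[
\gamma*\gamma'=\gamma\,x_S(\gamma')+\gamma'x_S(\gamma)-x_S(\gamma\gamma')-\psi_0\gamma\gamma'.
\]

\begin{lemma}\label{Lem:star}
In $H_A$ we have
\[
x_S(\gamma)\,x_S(\gamma')=x_S(\gamma*\gamma')+\Bigl(\psi_0-\sum_{T\supsetneq S}D_T\Bigr)x_S(\gamma\gamma').
\]
\end{lemma}
\begin{proof}
Two nodes of type $S$ either coincide or are nested in one of two orders. By (F2), the left side equals
\[
x_S\bigl(\gamma\,x_S(\gamma')+\gamma'x_S(\gamma)-\psi_0\gamma\gamma'\bigr)-\xi_{S*}(\psi_\star\times\gamma\gamma').
\]
By \eqref{eqn:psi}, $\psi_\star=D_{\{\star\}}-\xi_S^*(\psi_0-\sum_{T\supsetneq S}D_T)$. It remains to note that $\xi_{S*}(D_{\{\star\}}\times\gamma\gamma')=x_S(x_S(\gamma\gamma'))$.
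\end{proof}

On $K$ write $x=x_{\{1\}}$. For $h\in H$ and $\gamma\in K$, let $y(h)$ and $\mu(h,\gamma)$ in $K$ be the pushforwards of $1\times h$ and $1\times h\times\gamma$ from $\M_{0,3}\times\Rt_\emptyset$ and $\M_{0,3}\times\Rt_\emptyset\times\Rt_{\{1\}}$. The root again lies on the first factor. We have
\begin{equation}\label{eqn:y}
x(y(h))=\psi_0\,y(h),\qquad y(h)*\gamma=\mu(h,\gamma),\qquad y(\mu(h,h'))=\mu(h,y(h')).
\end{equation}
The first identity is \eqref{eqn:psi} on $\M_{0,3}$. The second follows from the first, because (F2) gives $y(h)x(\gamma)=\mu(h,\gamma)+x(y(h)\gamma)$. The third is the WDVV relation on $\M_{0,4}$.

\begin{lemma}\label{Lem:Lambda}
There is a graded subspace $\Lambda\subset K$ with $t\Hilb\Lambda=\sq$ such that $K=\Lambda+y(V)+K*K$.
\end{lemma}
\begin{proof}
Consider the map $\bar x\colon K\to L^{>0}$ induced by $x$. Since $\psi_0$ vanishes in $L$, Lemma \ref{Lem:star} shows that $\bar x$ turns $*$ into multiplication. By Lemma \ref{Lem:ideals}, its image generates the ideal $L^{>0}$. Hence $\bar x$ is surjective.

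By Lemma \ref{Lem:theta}(a), the full elements of $K$ are combinations of classes $y(h)$ and $\mu(h,\gamma)$. By \eqref{eqn:y}, these are killed by $\bar x$ and lie in $y(V)+K*K$. On the other hand, Proposition \ref{Pro:series} gives $t\Hilb V_{\{1\}}=\Hilb L^{>0}$. So the full elements span the whole kernel of $\bar x$. Now take for $\Lambda$ a lift of a space of polynomial generators of $L$.
\end{proof}

\begin{proposition}\label{Pro:bounds}
Let $n=|A|+1\geq3$. Then, coefficientwise,
\[
\Hilb W_S\leq\sq+t\sv,\qquad \Hilb Y\leq(1+t)\sv+n\sq.
\]
\end{proposition}
\begin{proof}
Let $S\subset A$ be any nonempty subset. Choose $i\in S$ and identify $K$ with $H_{\{i\}}$. By Lemma \ref{Lem:ideals}, the space $\I_S/H_A^{>0}\I_S$ is spanned by $x_S(K)$.

The pullback of $x(\gamma)$ to $H_S$ is $\sum_{i\in T\subset S}x_T(\gamma)$. So $K\to H_S$ preserves $*$ modulo $\sum_{T\subsetneq S}\I_T$. By Lemmas \ref{Lem:ideals}(c) and \ref{Lem:star}, it follows that $x_S(K*K)\subset H_A^{>0}\I_S$. Hence $\I_S/H_A^{>0}\I_S$ is spanned by $x_S(\Lambda)$ and $x_S(y(V))$. This is the first bound.

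For the second, work modulo decomposable classes and modulo the ideals $\I_S$ of splits. By Lemma \ref{Lem:ideals}(a) and Proposition \ref{Pro:twopoints}, the space $H_A^{>0}$ is then spanned by $\psi_0$, $\tau(V)$, $\I_A$ and the $\I_{\{i\}}$. Equation \eqref{eqn:psi} makes $\psi_0$ redundant. Pulling back the first identity of \eqref{eqn:y} from $H_{\{i\}}$ gives
\[
\sum_{S\ni i}x_S(y(h))=\psi_0\,y(h),
\]
which makes $x_{\{i\}}(y(V))$ redundant. We are left with $\tau(V)$, the generators of $\I_A$, and the spaces $x_{\{i\}}(\Lambda)$. Their Hilbert series add up to at most $\sv+(\sq+t\sv)+(n-1)\sq$.
\end{proof}

\subsection{Relations}
Stable graphs $\Gamma$ of $\Mbar_{0,n}$ correspond to sets of pairwise non-crossing splits. Let $\mathfrak a_\Gamma\subset\CH^*(\Mbar_{0,n})$ be the ideal generated by the $D_T$ with $T$ crossing an edge of $\Gamma$. We need the following standard consequence of Keel's theorem.

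\begin{lemma}\label{Lem:restriction}
Restriction induces an isomorphism $\CH^*(\Mbar_{0,n})/\mathfrak a_\Gamma\cong\CH^*(\Mbar_\Gamma)$.
\end{lemma}
\begin{proof}
Let $S$ be an edge of $\Gamma$. Choose legs $i,j$ behind two other half-edges at one of its ends, and legs $k,l$ behind two other half-edges at the other end. Modulo $\mathfrak a_\Gamma$, the WDVV relation for these legs expresses $D_S$ through divisors that split a vertex of $\Gamma$. So the latter divisors generate the quotient. They restrict to the boundary divisors of the factors of $\Mbar_\Gamma$.

In the quotient they also satisfy Keel's relations for each factor. This is clear for the quadratic relations. For the linear ones, use the WDVV relation for legs behind four distinct half-edges at the vertex. Thus the restriction map has an inverse.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Keel}]
Let $R$ be the ring defined by the presentation. Relations (a) are pulled back from $\Mbar_{0,n}$. Relations (b) hold because the divisors of crossing splits are disjoint. So there is a surjection $R\to\CH^*(\M_{0,n})$.

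Write $W_S=\QQ D_S\oplus W'_S$, with $W_S'$ in degrees at least two. The ring $R$ is spanned by products of a monomial in $Y$, a monomial in the $W'_S$, and a class in $\CH^*(\Mbar_{0,n})$. In a nonzero product, the splits occurring in the second factor form a stable graph $\Gamma$. The third factor then matters only modulo $\mathfrak a_\Gamma$. By Lemma \ref{Lem:restriction},
\begin{equation}\label{eqn:upper}
\Hilb R\leq\Hilb(\Sym Y)\sum_\Gamma\Hilb\CH^*(\Mbar_\Gamma)\prod_{S\in E(\Gamma)}\Hilb(\Sym^{>0}W'_S).
\end{equation}
Propositions \ref{Pro:series} and \ref{Pro:bounds} give
\begin{align*}
\Hilb(\Sym Y)&\leq\se\,\se'\lambda^n,\\
\Hilb(\Sym^{>0}W'_S)&\leq(1-t)\se'\lambda-1=\lambda-1-t.
\end{align*}

The variety $\mathcal M_{0,m}$ has $\prod_{j=2}^{m-2}(q-j)$ points over $\mathbb F_q$. The cohomology of $\Mbar_{0,m}$ equals its Chow ring \cite{Keel}. Counting points and applying Poincar\'e duality, we get
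\[
\Hilb\CH^*(\Mbar_\Gamma)=\sum_{\Delta\to\Gamma}t^{|E(\Delta)|-|E(\Gamma)|}\prod_{v\in V(\Delta)}p_{n(v)}.
\]
Insert these expressions in \eqref{eqn:upper}, and sum first over the subsets $E(\Gamma)\subset E(\Delta)$. This yields
\[
\Hilb R\leq\se\,\se'\lambda^n\sum_\Delta(\lambda-1)^{|E(\Delta)|}\prod_vp_{n(v)}.
\]
By \eqref{eqn:Hilb}, the right side is the Hilbert series of $\CH^*(\M_{0,n})$. So the surjection is an isomorphism. A strict inequality in Proposition \ref{Pro:bounds} would make the last inequality strict, so those bounds are equalities.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:Koszul}]
The $D_S$ are nilpotent, since they come from $\Mbar_{0,n}$. The quotient by them is defined by squarefree monomials, so it is reduced. This proves the first claim.

Koszulness means that $\mathrm{Tor}_j(\QQ,\QQ)$ is concentrated in weight $j$. It is preserved by filtered colimits and by adjoining polynomial variables, and it holds for $\CH^*(\Mbar_{0,n})$ \cite{Dotsenko}. So it suffices to adjoin the basis vectors of the $W'_S$ one at a time. We use \cite[Proposition 1.4]{OHH}: if $\overline B$ is a graded algebra retract of a standard graded algebra $B$, then $B$ is Koszul if and only if $\overline B$ is Koszul and has a linear resolution over $B$.

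Let $B$ be the Koszul algebra obtained so far, and let $w\in W'_S$ be the next variable. The new algebra is $B'=B[w]/(w\mathfrak a)$, where $\mathfrak a$ is generated by the variables whose splits cross $S$.

We claim that $B/\mathfrak a$ is a retract of $B$. By Lemma \ref{Lem:restriction}, it is obtained from the Chow ring of the stable divisor $D_S$ by adjoining the surviving variables, subject to relations (b). That divisor is a retract of $\Mbar_{0,n}$, through the two maps that forget all but one marking on one side of $S$. Pull back along this retraction, and send each surviving variable to itself. If $T$ and $U$ cross each other but not $S$, then $D_U$ is sent to a sum of divisors which all cross $T$. So the relations are respected, which proves the claim.

It follows that $\mathrm{Tor}^B_j(\mathfrak a,\QQ)$ has weight $j+1$. Suppose that $\mathrm{Tor}^{B'}_j(B,\QQ)$ has weight $j$ for $j\leq p$, as it does for $p=0$. By the change of rings spectral sequence, $\mathrm{Tor}^{B'}_j(\mathfrak a,\QQ)$ has weight $j+1$ for $j\leq p$. The exact sequence
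\[
0\to\mathfrak a(-1)\to B'(-1)\xrightarrow{\ w\ }B'\to B\to0
\]
then extends the assumption to $j\leq p+2$. So the retract $B$ has a linear resolution over $B'$, and $B'$ is Koszul.
\end{proof}

\subsection{Relation to previous computations}
\begin{example}
Bae and Schmitt computed ranks of Chow groups by machine in \cite[Section 2.6]{BS2}. Equation \eqref{eqn:v} gives
\[
\lambda=1+t+2t^2+6t^3+18t^4+57t^5+179t^6+\cdots.
\]
The rings in Proposition \ref{Pro:twopoints} and Theorem \ref{Thm:Keel} then have the Hilbert series
\begin{align*}
n=2:&\quad 1+3t+9t^2+27t^3+84t^4+263t^5+837t^6+\cdots,\\
n=4:&\quad 1+6t+33t^2+162t^3+739t^4+\cdots,\\
n=5:&\quad 1+11t+80t^2+481t^3+2594t^4+\cdots.
\end{align*}
All of these agree with their table.

One can also test Theorems \ref{Thm:tails} and \ref{Thm:bridges} directly. In $\CH^3(\M_{0,3})$, the summands with $k=0,1,2,3$ have dimensions $25,27,9,1$. Their sum is the tabulated rank $62$.
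\end{example}

\end{document}
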